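% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\hsize=6.5truein
\vsize=8.9truein
\topmatter
\title Bloch's Conjecture, Chow Motives\\ and Complex Multiplication
\endtitle
\endtopmatter
\tolerance=1000
\def\CH{\operatorname{CH}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\NS{\operatorname{NS}}
\def\Tr{\operatorname{Tr}}
\def\bC{{\Bbb C}}
\def\bL{{\Bbb L}}
\def\bP{{\Bbb P}}
\def\bQ{{\Bbb Q}}
\def\bZ{{\Bbb Z}}

\document
\noindent
For a connected smooth projective complex surface $X$, consider the ideal
$$
J=\Ker\bigl(\CH^2(X\times X)\to H^4(X\times X,\bZ)\bigr)
$$
in the ring of correspondences with {\it integral\/} coefficients.
Beilinson's conjectures [2] predict that $J_{\bQ}^3=0$. M.~Saito [26]
compared this with two weaker conditions:

\medskip\noindent
(0.1) $J_{\bQ}$ contains no nonzero idempotent.

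\medskip\noindent
(0.2) $J_{\bQ}$ is nilpotent.

\medskip
He proved that, for $p_g=0$, each of them is equivalent to the vanishing of
the Albanese kernel, conjectured by Bloch [4], and implies $J_{\bQ}^3=0$.
Guletskii and Pedrini [11] added finite-dimensionality of the motive to the
list of equivalent conditions. Bloch's conjecture for $p_g=0$ was proved in
[6] for surfaces not of general type, and in the recent preprint [20] in
general. This settles the case of $p_g=0$ and rational coefficients.

For $p_g>0$, finite-dimensionality still implies (0.2), by Kimura [15] and
Andr\'e--Kahn [1]. But the resulting exponent grows with the number of
transcendental cycles, and we have not found in the literature any surface
with $p_g>0$ for which $J_{\bQ}^3=0$ is proved. In this paper we extend
Saito's theorem, with its exponent $3$, to integral coefficients and to
classes of surfaces in which $p_g$ takes every value.

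An {\it abelian correspondence\/} on $X$ is an element
$\phi\in\CH^2(X\times A)_{\bQ}$, where $A$ is an abelian variety, such that
$\phi_*:H^{2,0}(X)\to H^{2,0}(A)$ is injective. It has {\it CM rank\/} $g$ if
$A=B\times A'$, where $B$ is of CM type and of dimension $g$, and
$\phi_*H^{2,0}(X)\subset H^1(B,\bC)\otimes H^1(A',\bC)$. No condition is
imposed on $A'$. The third condition is now:

\medskip\noindent
(0.3) For every abelian correspondence $\phi$, the map
$\phi_*:\CH^2(X)\to\CH^2(A)_{\bQ}$ is injective on the Albanese kernel.

\medskip
If $p_g=0$ we may take $\phi=0$, so (0.3) is then Bloch's conjecture. Every
K3 surface has an abelian correspondence, since the Kuga--Satake
correspondence is algebraic [21]. Let $T\subset H^2(X,\bQ)$ be the
transcendental part, $\rho$ the Picard number and $q$ the irregularity. For a
K3 surface, let $K$ be the algebra of Hodge endomorphisms of $T$. It is a
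totally real field or a CM field [30].

\proclaim{{\bf 0.4.~Theorem}}
Assume that $X$ has an abelian correspondence. Then (0.1), (0.2) and (0.3)
are equivalent. If they hold, then $J$ is nilpotent, with the following
exponents.

\noindent
{\rm (a)} If $p_g=0$, then $J^3=0$.

\noindent
{\rm (b)} If there is an abelian correspondence of CM rank $g\ge1$, then
$J^{2g+2}=0$. If moreover $q=0$, then $J^{2g+1}=0$.

\noindent
{\rm (c)} If $X$ is a K3 surface, then $J^3=0$ when $K$ is a CM field, and
$J^{m+1}=0$ with $m=\dim_KT$ when $K$ is totally real.
\endproclaim

The bound in (b) does not involve the Betti numbers of $X$, and it is $3$ for
$g=1$, $q=0$. We also obtain the following unconditional statement.

\proclaim{{\bf 0.5.~Theorem}}
We have $J^3=0$ in each of the following cases.

\noindent
{\rm (i)} $p_g=0$.

\noindent
{\rm (ii)} $q=0$, and $X$ is rationally dominated by a product of curves
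$C_1\times C_2$, where the Jacobian of $C_1$ is isogenous to a power of a CM
elliptic curve. Every value of $p_g$ occurs in this class.

\noindent
{\rm (iii)} $X$ is the cyclic triple cover of $\bP^2$ branched along a smooth
sextic (a surface of general type with $p_g=3$).

\noindent
{\rm (iv)} $X$ is a K3 surface, $K$ is a CM field, and either $\rho\ne2$ or
$[K:\bQ]\ne4,20$.
\endproclaim

Both theorems use a comparison which holds for all surfaces. Let $e$ be the
least $k\ge1$ such that $J^k=0$. Let $\nu$ be the least $k\ge0$ such that
every product of $k$ elements of $J$ annihilates the Albanese kernel. We allow
the value $\infty$. Thus $\nu=0$ means that the Albanese map is injective,
and Bloch's conjecture on correspondences [4] says that $\nu\le1$ always.

\proclaim{{\bf 0.6.~Theorem}}
For any $X$ and any $k\ge1$, $J^k=0$ if and only if $J_{\bQ}^k=0$. Moreover
$\nu+1\le e\le\max(\nu+2,3)$, and $e=\nu+1$ if $q=0$.
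\endproclaim

The first assertion is special to surfaces. Ottem [23, 3.1] has a rationally
connected threefold with a nonzero integral idempotent whose cohomology class
vanishes.

We do not prove that $J^3=0$ for all surfaces. That statement is equivalent
to Bloch's conjecture on correspondences, see (1.7). For the surfaces with
$p_g>0$ in (0.5) we get $e=2$ or $3$, and the conjectured value is $2$.

In Sect.~1 we prove (0.6); its rational part follows from the structure of
the motive of a surface, due to Murre [19] and Kahn--Murre--Pedrini [14]. In
Sect.~2 we prove the equivalence in (0.4), by a standard use of
finite-dimensionality, and then (0.4)(a),(b) and (0.5)(i)--(iii). Sect.~3
treats K3 surfaces. The preprint [20] is used only for surfaces of general
type in (0.5)(i), and the preprints [21], [22] only in Sect.~3.

\bigskip\bigskip\centerline{{\bf 1. Chow motives}}

\bigskip\noindent
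{\bf 1.1.} {\it Notation.} We use contravariant Chow motives over $\bC$ with
rational coefficients [27]. Thus
$\Hom(h(Y),h(Z))=\CH^{\dim Y}(Y\times Z)_{\bQ}$, $\bL$ is the Lefschetz
motive, and $\CH^i(M)=\Hom(\bL^i,M)$. We write $N(M)$ for the ideal of
homologically trivial endomorphisms of a motive $M$.

Let $M$ be a direct summand of some $h(Z)$. Then $\CH^c(M)=0$ for $c<0$, and
$\CH^0(M)$ injects into $H^0(M)$. Moreover
$$
\CH^1(M)\to H^2(M)\ \text{ is injective if }H^1(M)=0,
\tag 1.1.1
$$
because the projector of $M$ then acts as zero on
$\operatorname{Pic}^0(Z)_{\bQ}$.

\medskip\noindent
{\bf 1.2.} {\it The motive of a surface.} By [19], [27] and [14], we have
$h(X)=\bigoplus_{i=0}^4h^i$, where $h^i$ has cohomology $H^i(X)$, and
$$
h^0=\bold 1,\quad h^2=\bL^{\oplus\rho}\oplus t,\quad
h^3\simeq h^1\otimes\bL,\quad h^4=\bL^2.
$$
The projectors of $h^i$ and $h^{4-i}$ are transposes of each other, and the
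projector $\pi$ of $t$ is its own transpose. The motive $h^1$ is a summand of
the motive of a curve, and vanishes if $q=0$. The cohomology of $t$ is $T$.
The group $\CH^2(h^3)$ is $\operatorname{Alb}_X(\bC)_{\bQ}$, and $\CH^2(t)$ is
the Albanese kernel tensored with $\bQ$. Recall that the Albanese kernel has
no torsion [25]. Put
$$
N=N(t),\qquad R_s=\bigoplus_i\Hom(h^i,h^{i-s}).
$$
The next two statements are essentially contained in [14]. We include their
short proofs.

\proclaim{{\bf 1.3.~Proposition}}
We have $R_s=0$ for $s\notin\{0,1,2\}$, and $J_{\bQ}=N\oplus R_1\oplus R_2$.
\endproclaim

\demo{Proof}
The group $\Hom(h^i,h^{i-s})=\CH^2(h^{4-i}\otimes h^{i-s})$ is a direct sum of
groups $\CH^c(M)$, where $c\le2$ and $M=M'\otimes M''$ with
$M',M''\in\{\bold 1,h^1,t\}$. The cohomology of $M$ lies in a single degree
$\ell\le4$, and $2c=\ell+s$.

If $s<0$, then $2c<\ell$ and $c\le1$, so $\CH^c(M)=0$ by (1.1). If $s\ge3$,
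then $c=2$ and $\ell\le1$. In this case $M$ is a summand of the motive of a
curve, so $\CH^2(M)=0$. If $s=0$ and $M$ is not the summand $t\otimes t$, then
$c\le1$ and $\ell=2c$, so $\CH^c(M)$ injects into cohomology by (1.1).
Finally, $R_1$ and $R_2$ are homologically trivial for degree reasons.
\enddemo

\proclaim{{\bf 1.4.~Lemma}}
$\End(t)$ acts faithfully on $\CH^2(t)$.
\endproclaim

\demo{Proof}
Suppose that $\Gamma=\pi\Gamma\pi$ annihilates $\CH^2(t)$. Then it annihilates
$\CH_0(X)_{\bQ}$. By [7] it is supported on $D\times X$ for a divisor $D$. So
$\Gamma=\Gamma'f^*$, where $f:Y\to X$ is the normalization of $D$ and
$\Gamma'\in\Hom(h(Y),t)=\CH^1(h(Y)\otimes t)$. By (1.1.1) this group injects
into the Hodge classes of $H^0(Y)\otimes T$, and there are none.
\enddemo

\proclaim{{\bf 1.5.~Lemma}}
The group $J^2$ is torsion free. If $q=0$, then so is $J$.
\endproclaim

\demo{Proof}
On a smooth projective complex variety, the Abel--Jacobi map is injective on
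homologically trivial torsion cycles of codimension two. Indeed, on these
cycles it coincides with Bloch's map [5], which is injective by
Merkurjev--Suslin [18, \S18].

If $q=0$, then $H^3(X\times X,\bC)=0$, which gives the second assertion. In
general, let $\Gamma,\Gamma'\in J$. We have
$\Gamma'\Gamma=(\Delta_X\times\Gamma')_*\Gamma$. The correspondence
$\Delta_X\times\Gamma'$ acts as zero on $H^3(X\times X,\bC)$, and hence on
the intermediate Jacobian. So the Abel--Jacobi map vanishes on $J^2$.
\enddemo

\noindent
{\bf 1.6.} {\it Proof of\/} (0.6). If $J_{\bQ}^k=0$, then $J^k$ is a torsion
group. For $k\ge2$ it vanishes by (1.5). For $k=1$ we have
$\Hom(h^4,h^3)=0$, so $q=0$, and (1.5) applies again. We may therefore use
rational coefficients for the rest of the proof.

We have $\CH^2(t)=\Hom(h^4,t)\subset R_2\subset J_{\bQ}$, which gives
$\nu+1\le e$. It also shows that $R_1$ and $R_2$ annihilate $\CH^2(t)$. So by
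(1.4), $\nu=0$ if and only if $t=0$, and
$$
\nu\le k\iff N^k=0\qquad(k\ge1).
\tag 1.6.1
$$

Consider a nonzero product of $k$ elements, each of which lies in $N$ or in
one of the groups $\Hom(h^i,h^j)$ with $i>j$. By (1.3), at most two factors
are of the second kind. The factors lying in $N$ are adjacent, because the
others lower the index $i$. So there are at most $\max(\nu,1)-1$ of them.
Hence $k\le\max(\nu,1)+1$, and $e\le\max(\nu+2,3)$.

If $q=0$, then $R_1=0$ and $R_2=\Hom(h^4,t)\oplus\Hom(t,h^0)$. For $\nu=0$
this gives $J_{\bQ}=0$. For $\nu\ge1$ there is at most one factor of the
second kind, so $k\le\nu$. In both cases $e\le\nu+1$.

\medskip\noindent
{\bf 1.7.} {\it Remark.} We have $J^3=0$ for all surfaces if and only if
$\nu\le1$ for all surfaces. One implication is (0.6). For the other, let
$\Gamma\in N$ and $z\in\CH^2(t)$. Choose a smooth connected curve
$C\subset X$ supporting $z$. Then $\Gamma_*z$ is the composition of three
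homologically trivial morphisms
$$
\bL^2\to h^1(C)\otimes\bL\to t\to t.
$$
A smooth very ample divisor $X'\subset X\times C$ maps onto both factors, so
these motives are all summands of $h(X')$. Thus $J^3=0$ for $X'$ implies
$\Gamma_*z=0$.

\bigskip\bigskip
\centerline{{\bf 2. Abelian correspondences and complex multiplication}}

\bigskip\noindent
{\bf 2.1.} {\it Motives of abelian type.} A motive is of abelian type if it
is a summand of a finite sum of motives $h(A)\otimes\bL^i$, with $A$ an
abelian variety. This class contains the motives of curves and is stable
under tensor products and duals. We have
$\End(h^1(A))=\End_{\roman{HS}}(H^1(A))$, see [27]. We use two further facts.

\medskip\noindent
(2.1.1) If $M$ is of abelian type, the ideal $N(M)$ is nilpotent [15], [1].
In particular, $M=0$ if its cohomology vanishes.

\medskip\noindent
(2.1.2) A morphism between motives of abelian type which is injective on
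cohomology has a left inverse.

\medskip\noindent
For (2.1.2), recall that homological motives of abelian type form a
semisimple abelian category, by [17] and [13]. So a left inverse exists modulo
homological equivalence, and (2.1.1) allows us to correct it.

We will also use motives with complex coefficients, obtained by tensoring the
morphism groups with $\bC$ and adding images of projectors. Clearly (2.1.1)
remains true for summands of $M_{\bC}$, with $M$ of abelian type. Let $L$ be
such a summand with one-dimensional cohomology. The composition
$\bold 1\to L\otimes L^\vee\to\bold 1$ is $\pm1$, so $\bold 1$ is a summand of
$L\otimes L^\vee$. Its complement has no cohomology. Hence
$L\otimes L^\vee\simeq\bold 1$, i.e.\ $L$ is {\it invertible}.

\medskip\noindent
{\bf 2.2.} {\it Splitting an abelian correspondence.} Let $\phi$ be an
abelian correspondence, and denote also by $\phi:t\to h(A)$ its restriction
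to $t$. It is injective on $T$, since the kernel is a Hodge substructure of
type $(1,1)$. We claim that there is $\psi:h(A)\to t$ such that
$$
w=\psi\phi\ \text{ acts as the identity on }T.
\tag 2.2.1
$$
If $T=0$, take $\psi=0$. Otherwise $d=\dim A\ge2$. Let $\theta$ be an ample
class on $A$. The Hodge structure $\phi_*T$ has no Hodge classes, so it is
primitive, and the form $\int_Aab\,\theta^{d-2}$ is nondegenerate on it. Put
$\psi_0=\pi\circ{}^t\phi\circ\theta^{d-2}$. Then $u=\psi_0\phi$ is bijective
on $T$. By the Cayley--Hamilton theorem we may take $\psi=P(u)\psi_0$ for a
suitable polynomial $P$.

The endomorphism $\phi\psi-(\phi\psi)^2=\phi(1-w)\psi$ of $h(A)$ is
homologically trivial, so its $k$-th power vanishes for some $k\ge1$. It
follows that $w^{k+1}(1-w)^k=0$. Hence
$$
t=t'\oplus t'',
\tag 2.2.2
$$
where $w$ is invertible on $t'$ and $w^{k+1}$ vanishes on $t''$. By (2.2.1),
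$t''$ has no cohomology. If $t''=0$, then $\phi:t\to h(A)$ has a left inverse.

\medskip\noindent
{\bf 2.3.} {\it Proof of the equivalence in\/} (0.4), {\it of\/} (0.4)(a)
{\it and of\/} (0.5)(i). Clearly (0.2) implies (0.1).

Assume (0.1). Then $t''=0$ for every $\phi$. So every abelian correspondence
has a left inverse on $t$, and (0.3) holds.

Assume (0.3), and choose one abelian correspondence $\phi$. Then
$\phi w^{k+1}$ is another, and it annihilates $\CH^2(t'')$. So
$\CH^2(t'')=0$, and $t''=0$ by (1.4). Thus $t$ is of abelian type, and $N$ is
nilpotent. By (1.6.1) and (0.6), $J$ is nilpotent, which gives (0.2).

If $p_g=0$, then (0.3) means $\nu=0$, so $J^3=0$ by (0.6). This proves
(0.4)(a). Since $\nu=0$ whenever $p_g=0$, by [6] and [20], we also get
(0.5)(i).

\medskip
To bound the exponent we twist the pieces of $t$ by invertible motives, so
that their endomorphisms become divisor classes. The twist is a motivic form
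of van Geemen's half twist [9]. The counting argument is the elementary
graded case of the theorem of Bergman and Isaacs [3].

\proclaim{{\bf 2.4.~Lemma}}
Suppose that $t_{\bC}$ is a summand of $M=\bigoplus_{i=1}^kL_i\otimes M_i$,
where $L_i$ is invertible and $N(M_i)=0$ for each $i$. Then $N^k=0$.
\endproclaim

\demo{Proof}
It is enough to show $N(M)^k=0$. Let $\epsilon_i$ be the projector onto
$L_i\otimes M_i$. The map $f\mapsto1\otimes f$ from $\End(M_i)$ to
$\End(L_i\otimes M_i)$ is bijective, and $1\otimes f$ is homologically trivial
only if $f$ is. So $\epsilon_iN(M)\epsilon_i=0$. A product of $k$ elements
$f_1,\dots,f_k$ of $N(M)$ is a sum of terms
$$
\epsilon_{i_0}f_1\epsilon_{i_1}f_2\cdots f_k\epsilon_{i_k}.
$$
Two of the $k+1$ indices coincide, so each term vanishes.
\enddemo

\noindent
{\bf 2.5.} {\it Proof of\/} (0.4)(b) {\it and\/} (0.5)(ii). Let $\phi$ have
CM rank $g$. Its composition with the projector of $h(B\times A')$ onto
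$h^1(B)\otimes h^1(A')$ is still an abelian correspondence. So (0.1) and (2.3)
show that $t$ is a summand of $h^1(B)\otimes h^1(A')$.

Since $B$ is of CM type, $H^1(B)$ is free of rank one over a commutative
semisimple subalgebra of $\End(h^1(B))$. Hence
$h^1(B)_{\bC}=\bigoplus_{i=1}^{2g}L_i$, where each $L_i$ has one-dimensional
cohomology. By (2.1), the $L_i$ are invertible and $N(h^1(A'))=0$. So
$N^{2g}=0$ by (2.4), and (0.4)(b) follows from (1.6.1) and (0.6).

Now let $X$ be as in (0.5)(ii). Its motive is a summand of the motive of a
blow-up of $C_1\times C_2$. It is therefore of abelian type, and (0.1) holds.
Let $E$ be the CM elliptic curve, $r$ the genus of $C_1$, and $A_2$ the
Jacobian of $C_2$. Pull-back gives a morphism
$$
h(X)\to h^1(C_1)\otimes h^1(C_2)\simeq h^1(E)\otimes h^1(A_2^r),
$$
which is injective on $H^{2,0}(X)$. This is an abelian correspondence of CM
rank $1$, so $J^3=0$.

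For examples, let $f$ be a polynomial of degree $2n+2$ without multiple roots,
and take smooth projective models of
$$
z^2=(x^3-1)f(y)\quad\text{and}\quad z^2=(x^6-1)f(y).
$$
They are birational to quotients of a product of two curves by the diagonal
hyperelliptic involution, and have $q=0$. The Jacobian of the first curve is
isogenous to $E$ or $E^2$ respectively, where $j(E)=0$. The first surface has
$p_g=n$. The second has $p_g=2n$, and is of general type for $n\ge2$.

\medskip\noindent
{\bf 2.6.} {\it Proof of\/} (0.5)(iii). Write $X$ as $z^3=f(x_0,x_1,x_2)$ in
$\bP(1,1,1,2)$; it has $q=0$. Let $E$ be the cubic $a^3+b^3=c^3$, and let
$\zeta$ be a primitive cube root of unity. Let $\sigma$ multiply $z$ by
$\zeta$, and let $\tau$ multiply $c$ by $\zeta$. Then
$h(X)=h(\bP^2)\oplus P$, where $P$ is the image of
$1-(1+\sigma+\sigma^2)/3$, and $h^1(E)$ is the image of
$1-(1+\tau+\tau^2)/3$. Decompose them into eigenspaces:
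$$
P_{\bC}=P_\zeta\oplus P_{\bar\zeta},\qquad
h^1(E)_{\bC}=L_\zeta\oplus L_{\bar\zeta}.
$$
The motives $L_\zeta$ and $L_{\bar\zeta}$ are invertible by (2.1). By (1.1),
$\Hom(\bL^i,t)=0$ for $i\le1$ and $\Hom(t,\bL^2)=\CH^0(t)=0$. So every
composition $t\to h(\bP^2)\to t$ vanishes, and $t$ is a summand of $P$.

Let $M$ be the invariant part of $P\otimes h^1(E)$ under $\sigma\times\tau$.
Its projector $\epsilon$ is its own transpose, its cohomology lies in degree
$3$, and
$$
M_{\bC}=(P_\zeta\otimes L_{\bar\zeta})\oplus(P_{\bar\zeta}\otimes L_\zeta).
\tag 2.6.1
$$
As in the Shioda--Katsura construction for Fermat varieties, the formulas
$u=za/c$, $v=zb/c$ give a birational map from
$(X\times E)/\langle\sigma\times\tau\rangle$ to the threefold
$$
u^3+v^3=f(x_0,x_1,x_2)\quad\text{in }\bP(1,1,1,2,2).
$$
This threefold has quotient singularities, and its canonical sheaf is
$\Cal O(-1)$. So it is rationally connected [31]. Hence the invariant part of
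$\CH_0(X\times E)_{\bQ}$ injects into $\bQ$ by the degree, and $\CH^3(M)=0$.

By [7], $\epsilon$ is supported on $D\times(X\times E)$ for a divisor $D$. Let
$S$ be a resolution of $D$. Transposing, we see that $\epsilon$ factors through
$h(S)\otimes\bL$. So $M\simeq M'\otimes\bL$, where $M'$ is a summand of $h(S)$
with cohomology in degree $1$. Therefore
$$
\End(M)=\CH^3(M\otimes M)=\CH^1(M'\otimes M'),
$$
and $N(M)=0$ by (1.1.1). By (2.6.1), each of $P_\zeta$ and $P_{\bar\zeta}$ is
the tensor product of an invertible motive with a summand of $M_{\bC}$. So
$N^2=0$ by (2.4), and $J^3=0$ by (0.6).

\bigskip\bigskip\centerline{{\bf 3. K3 surfaces}}

\bigskip\noindent
{\bf 3.1.} {\it The Kuga--Satake correspondence.} In this section $X$ is a
projective K3 surface. Let $C^+$ be the even Clifford algebra of $T$, and $A$
the Kuga--Satake variety, so that $H^1(A,\bQ)=C^+$. The Kuga--Satake embedding
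is
$$
\kappa:T\to\End(C^+),\qquad\kappa(v)(x)=vxv_0,
$$
where $v_0\in T$ is a fixed nonisotropic vector. A polarization identifies the
target with $H^1(A)\otimes H^1(A)\subset H^2(A\times A)$. The theorem of [21]
says that $\kappa$ is induced by a rational algebraic cycle on
$X\times A\times A$. This is an abelian correspondence. It gives a morphism
$$
t\to\bL\otimes\Cal E,\qquad\Cal E=h^1(A)\otimes h^1(A)^\vee,
\tag 3.1.1
$$
whose realization is $\kappa$.

We identify $\End(t)$ with $\CH^2(t\otimes t)$. Transposition exchanges the
two factors, so the skew-symmetric endomorphisms form $\CH^2(\wedge^2t)$. On
$K$, transposition is complex conjugation [30].

The next statement is close to Voisin's conjecture on zero-cycles on
$X\times X$ [28]. The Kuga--Satake variety was used for that conjecture by
Laterveer [16].

\proclaim{{\bf 3.2.~Proposition}}
Assume (0.1). Then the cycle map is a bijection from $\CH^2(\wedge^2t)$ onto
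the space of Hodge classes in $\wedge^2T$. Moreover
$$
a\Gamma=\Gamma\,{}^ta\qquad\text{for all }a\in\End(t),\ \Gamma\in N.
\tag 3.2.1
$$
In particular, any two elements of $N$ commute.
\endproclaim

\demo{Proof}
Compose the tensor square of (3.1.1) with the multiplication
$\Cal E\otimes\Cal E\to\Cal E$, and restrict to $\wedge^2t$. We get
$$
\mu:\wedge^2t\to\bL^2\otimes\Cal E.
$$
We have $\kappa(v)\kappa(v')(x)=vv'xv_0^2$, where $v_0^2$ is a nonzero scalar.
So, up to a nonzero constant, the realization of $\mu$ sends $v\wedge v'$ to
left multiplication by $vv'-v'v$. It is therefore injective.

By (2.3), $t$ is of abelian type. So $\mu$ has a left inverse by (2.1.2).
Thus the cycle map in the statement is a direct summand of the map
$$
\CH^2(\bL^2\otimes\Cal E)=\End(h^1(A))\to\End_{\roman{HS}}(H^1(A)),
$$
which is bijective. This proves the first assertion.

For $\Gamma\in N$, the element $\Gamma-{}^t\Gamma$ is skew-symmetric and
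homologically trivial, hence zero. So every element of $N$ is symmetric.
Applying this to $a\Gamma$ gives (3.2.1).
\enddemo

\noindent
{\bf 3.3.} {\it Proof of\/} (0.4)(c). Since $q=0$, it is enough by (1.6.1) and
(0.6) to show that $N^2=0$ in the CM case and $N^m=0$ in the totally real
case. We already know that $t$ is of abelian type and that $N$ is nilpotent.

Suppose that $K$ is a CM field. A nonzero purely imaginary element of $K$ is a
Hodge class in $\wedge^2T$. By (3.2) it comes from some $\iota\in\End(t)$ with
${}^t\iota=-\iota$. This $\iota$ is invertible, because it is annihilated by a
power of the minimal polynomial of its class. By (3.2.1), $\iota$
anticommutes with every element of $N$. So for $\Gamma,\Gamma'\in N$ it both
commutes and anticommutes with $\Gamma\Gamma'$. Hence $\Gamma\Gamma'=0$.

Suppose that $K$ is totally real. The Hodge conjecture holds for $X\times X$
[22], so some $a\in\End(t)$ induces a generator of $K$. Replacing $a$ by
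$(a+{}^ta)/2$, we may assume that it is symmetric. Then it commutes with $N$
by (3.2.1). A power of the minimal polynomial of its class annihilates $a$.
So $t_{\bC}$ is the sum of the generalized eigenspaces $t_\lambda$ of $a$, and
these are stable under $N$. The cohomology of $t_\lambda$ has dimension $m$
and lies in degree $2$. Hence $\wedge^{m+1}t_\lambda=0$ by (2.1.1).

We now use the trace argument of [15]. For $\Gamma_1,\dots,\Gamma_m\in N$ we
have
$$
\sum_{s\in\frak S_{m+1}}\operatorname{sgn}(s)\,
s\circ(\Gamma_1\otimes\cdots\otimes\Gamma_m\otimes1)=0
\quad\text{on }t_\lambda^{\otimes(m+1)}.
$$
Take the partial trace over the first $m$ factors. A cycle of $s$ which does
not contain $m+1$ contributes the trace of a homologically trivial
endomorphism, which is zero. So only the cycles of length $m+1$ remain. They
give the sum of the products of the $\Gamma_i$ in all $m!$ orders, with a
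common sign. Since the $\Gamma_i$ commute, $\Gamma_1\cdots\Gamma_m$ vanishes
on each $t_\lambda$. This completes the proof of (0.4).

\medskip
It remains to verify (0.1) for the surfaces in (0.5)(iv). We combine [21]
with Voisin's method of spreading cycles [29] and with Huybrechts' theorem on
isogenies [12]. For earlier classes of K3 surfaces with motive of abelian
type, see [24], [8] and [10]; the last of these also uses [12].

\proclaim{{\bf 3.4.~Proposition}}
If $\NS(X)_{\bQ}$ contains a class of square $4$, then $h(X)$ is of abelian
type.
\endproclaim

\demo{Proof}
We first treat general quartics. Let $U$ be the affine space of quartic forms
in four variables, $F=\bC(U)$, and $Y\subset\bP^3_F$ the generic quartic, with
hyperplane class $l$. The variety
$$
\{(f,x,y)\in U\times\bP^3\times\bP^3: f(x)=f(y)=0,\ x\ne y\}
$$
is a vector bundle over the complement of the diagonal in $\bP^3\times\bP^3$.
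Its generic fiber over $U$ is the complement of the diagonal in $Y\times Y$.
So $\CH^2(Y\times Y)_{\bQ}$ is generated by $\Delta_Y$ and the three classes
$l^i\times l^{2-i}$.

The field $\overline F$ is abstractly isomorphic to $\bC$, so (3.1) and
(2.2.1) apply to $Y_{\overline F}$. We obtain a correspondence $w=\psi\phi$ on
$Y_{\overline F}$ which factors through the motive of an abelian variety $Z$,
and whose class is the projector onto the transcendental cohomology. These
data are defined over a finite Galois extension $F'/F$, with group $G$. The
sum of the conjugates of $w$ descends to $F$, so
$$
\sum_{\gamma\in G}w^\gamma=c\,\Delta_Y+\sum_ic_i\,l^i\times l^{2-i}
\qquad(c,c_i\in\bQ).
\tag 3.4.1
$$
Put $p=\Delta_Y-\frac14\sum_il^i\times l^{2-i}$. Then
$p\circ(l^i\times l^{2-i})=0$, so $\sum_\gamma pw^\gamma=cp$. The intersection
number of $pw^\gamma$ with the diagonal is independent of $\gamma$. By the
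Lefschetz formula it is the dimension of the transcendental cohomology, which
is positive. Hence $c\ne0$.

Thus (3.4.1) factors the identity of $h(Y_{F'})$ through
$\bigoplus_\gamma h(Z^\gamma)\oplus\bold 1\oplus\bL\oplus\bL^2$. Spread this
out over a smooth variety with function field $F'$, and restrict to closed
points. We find a dense Zariski open subset $U^0\subset U$ parametrizing smooth
quartics with motive of abelian type.

Now let $\Lambda$ be the K3 lattice and $l\in\Lambda$ the hyperplane class of
a marked quartic from $U^0$. Let $\Cal D$ be the period domain of $l^\perp$.
By the local Torelli theorem, the periods of marked quartics from $U^0$
contain a nonempty open subset of $\Cal D$. By Witt's theorem there is an
isometry $H^2(X,\bQ)\simeq\Lambda_{\bQ}$ which sends the given class to $l$.
It sends the period of $X$ to a point of $\Cal D$.

The group $O(l^\perp_{\Bbb R})$ acts transitively on $\Cal D$. It is generated
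by reflections, so $O(l^\perp_{\bQ})$ is dense in it. Hence an element of
$O(l^\perp_{\bQ})$ moves the period of $X$ to that of a quartic $X'$ from
$U^0$. This gives a Hodge isometry $H^2(X,\bQ)\simeq H^2(X',\bQ)$. By [12],
projective K3 surfaces related by such an isometry have isomorphic Chow
motives.
\enddemo

\noindent
{\bf 3.5.} {\it Proof of\/} (0.5)(iv). By (3.4), (2.1.1) and (0.4)(c), it is
enough to show that $\NS(X)_{\bQ}$ represents $4$. Recall that a
nondegenerate isotropic rational quadratic form represents every rational
number. If $\rho\ge4$, the form $\NS(X)_{\bQ}\oplus\langle-4\rangle$ is
indefinite of rank at least $5$. It is isotropic by Meyer's theorem, so
$\NS(X)_{\bQ}$ represents $4$.

The even number $[K:\bQ]$ divides $22-\rho$, so the only other case is
$\rho=2$. Then $[K:\bQ]$ is $2$ or $10$ by hypothesis, and $m=\dim_KT$ is
even. The form on $T$ is the trace of a hermitian form over $K$. So it is an
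orthogonal sum of $m$ forms $\Tr_{K/\bQ}(a_ix\bar y)$ on $K$, with
$a_i=\bar a_i$. The norm of $a_i$ from $K$ to $\bQ$ is a square. Hence these
$m$ forms have the same determinant modulo squares, and $\det T$ is a square.
Since $\det H^2(X,\bZ)=-1$, the binary form $\NS(X)_{\bQ}$ has determinant
$-1$ modulo squares. So it is isotropic, and the proof is complete.

\medskip\noindent
{\bf 3.6.} {\it Remark.} The same argument gives $J^{m+1}=0$ unconditionally
when $K$ is totally real, provided that $\rho\ge4$ or that $X$ has a genus
one fibration. We do not prove (0.1) for K3 surfaces outside the scope of
(3.4).

\bigskip\bigskip\centerline{{\bf References}}

\bigskip

\item{[1]} Y. Andr\'e and B. Kahn, Nilpotence, radicaux et structures
mono\"\i dales, Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291.

\item{[2]} A. Beilinson, Height pairing between algebraic cycles, Lect. Notes
in Math., vol. 1289, Springer, Berlin, 1987, pp. 1--26.

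\item{[3]} G. Bergman and I. Isaacs, Rings with fixed-point-free group
actions, Proc. London Math. Soc. 27 (1973), 69--87.

\item{[4]} S. Bloch, Lectures on algebraic cycles, Duke Univ. Math. Series 4,
Durham, 1980.

\item{[5]} S. Bloch, Torsion algebraic cycles and a theorem of Roitman,
Compos. Math. 39 (1979), 107--127.

\item{[6]} S. Bloch, A. Kas and D. Lieberman, Zero cycles on surfaces with
$p_g=0$, Compos. Math. 33 (1976), 135--145.

\item{[7]} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic
cycles, Amer. J. Math. 105 (1983), 1235--1253.

\item{[8]} S. Floccari and L. Fu, The hyper-Kummer construction,
arXiv:2607.07528.

\item{[9]} B. van Geemen, Half twists of Hodge structures of CM-type, J. Math.
Soc. Japan 53 (2001), 813--833.

\item{[10]} S. Gu, Incidence correspondences and Chow motives in the
symplectic $(\bZ/2\bZ)^4$-K3 locus, arXiv:2611.27800.

\item{[11]} V. Guletskii and C. Pedrini, Finite dimensional motives and the
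conjectures of Beilinson and Murre, K-Theory 30 (2003), 243--263.

\item{[12]} D. Huybrechts, Motives of isogenous K3 surfaces, Comment. Math.
Helv. 94 (2019), 445--458.

\item{[13]} U. Jannsen, Motives, numerical equivalence, and semi-simplicity,
Inv. Math. 107 (1992), 447--452.

\item{[14]} B. Kahn, J.P. Murre and C. Pedrini, On the transcendental part of
the motive of a surface, London Math. Soc. Lect. Note Ser., vol. 344,
Cambridge Univ. Press, 2007, pp. 143--202.

\item{[15]} S.-I. Kimura, Chow groups are finite dimensional, in some sense,
Math. Ann. 331 (2005), 173--201.

\item{[16]} R. Laterveer, Some results on a conjecture of Voisin for surfaces
of geometric genus one, arXiv:1602.08683.

\item{[17]} D. Lieberman, Numerical and homological equivalence of algebraic
cycles on Hodge manifolds, Amer. J. Math. 90 (1968), 366--374.

\item{[18]} A. Merkurjev and A. Suslin, $K$-cohomology of Severi--Brauer
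varieties and the norm residue homomorphism, Math. USSR Izv. 21 (1983),
307--340.

\item{[19]} J.P. Murre, On the motive of an algebraic surface, J. Reine Angew.
Math. 409 (1990), 190--204.

\item{[20]} OpenAI, Bloch's conjecture for surfaces with $p_g=0$, preprint,
Sept. 24, 2026, github.com/openai/math.

\item{[21]} OpenAI, Algebraicity of Kuga--Satake correspondences for K3
surfaces, preprint, Oct. 3, 2026, github.com/openai/math.

\item{[22]} OpenAI, The rational Hodge conjecture for products of K3 surfaces,
preprint, Oct. 4, 2026, github.com/openai/math.

\item{[23]} J.C. Ottem, A remark on cohomological and Chow decompositions of
the diagonal, arXiv:2611.31152.

\item{[24]} C. Pedrini, On the finite dimensionality of a K3 surface,
arXiv:1106.1115.

\item{[25]} A. Roitman, The torsion of the group of $0$-cycles modulo rational
equivalence, Ann. Math. 111 (1980), 553--569.

\item{[26]} M. Saito, Bloch's conjecture and Chow motives, arXiv preprint,
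Feb. 2000.

\item{[27]} A.J. Scholl, Classical motives, Proc. Symp. Pure Math. 55 (1994),
Part 1, 163--187.

\item{[28]} C. Voisin, Remarks on zero-cycles of self-products of varieties,
Lect. Notes in Pure and Appl. Math., vol. 179, Dekker, New York, 1996,
pp. 265--285.

\item{[29]} C. Voisin, The generalized Hodge and Bloch conjectures are
equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup. 46
(2013), 449--475.

\item{[30]} Yu. Zarhin, Hodge groups of K3 surfaces, J. Reine Angew. Math. 341
(1983), 193--220.

\item{[31]} Q. Zhang, Rational connectedness of log $\bQ$-Fano varieties,
J. Reine Angew. Math. 590 (2006), 131--142.

\bigskip\noindent
\enddocument
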